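\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\esup}{ess\,sup}

\begin{document}

\title[The r.i.\ hull of a weighted Lebesgue space]{The rearrangement-invariant hull of a weighted Lebesgue space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of K\v repela, Mihula and Soria that identifies the rearrangement-invariant hull of a weighted Lebesgue space with a weighted Lorentz space. One construction of nested sets provides all the required rearrangements. It also shows for which weights the norm estimate can always be attained.
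\end{abstract}
\maketitle

\section{Introduction}

The norm of a weighted Lebesgue space $L^p(R,v)$ depends on where a function takes its values, whereas the functional of a weighted Lorentz space depends only on their distribution. K\v repela, Mihula and Soria \cite[Theorem~4.3]{KMS} related the two over any $\sigma$-finite nonatomic measure space. If the nondecreasing rearrangement $v_*$ is not identically zero, then the rearrangement-invariant (r.i.) hull of $L^p(R,v)$ is $\Lambda^p(R,v_*)$, with an arbitrarily small loss in the norm, and with no loss under an additional condition on $v$. If $v_*\equiv0$, then every function with a finite nonincreasing rearrangement can be rearranged to have arbitrarily small norm.

\medskip

Their proof is the only one we know of. It first extends Ryff's theorem \cite{Ryff} to nondecreasing rearrangements on spaces of infinite measure, by gluing countably many measure-preserving transformations. It then locates the level at which the sublevel sets of $v$ cease to have finite measure, and treats three cases. The weights with $v_*\equiv0$ require another gluing construction.

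We prove the whole theorem without Ryff's theorem, without gluing, and without this case analysis. A transformation is needed only on \emph{some subset} of $R$, and for a large class of weights $u$ it can be read off from a chain of sets, whether the measure is finite or not. The three existence statements then correspond to three choices of $u$: the weight $v$ itself, $v$ rounded up to a geometric progression, and a function that ranks some sets on which $v$ is small. Apart from basic integration theory, we use only the intermediate value property of nonatomic measures.

\medskip

The individual devices are not new. Composing $g^*$ with a transformation adapted to the weight is the method of \cite{KMS}, and it is classical for finite measures (see \cite{Day}; for related rearrangements on $\sigma$-finite spaces, see \cite{Berrone}). The use, when $v_*\equiv0$, of countably many sets on which $v$ is small also comes from \cite{KMS}. Our lemma is a variant of Ryff's theorem, proved on the pattern of Urysohn's lemma; nested sets of prescribed measure and transformations defined on a subset appear in \cite[Chapter~2, Lemma~2.5 and Corollary~7.6]{BS}. For the lower estimate we adapt the layer cake proof of the Hardy--Littlewood inequality \cite[Theorem~3.4]{LL}. What we add is the reduction of every case to the one lemma by a change of weight.

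\medskip

Section~\ref{prelim} contains the two tools, Lemma~\ref{lem} and Proposition~\ref{prop}. In Section~\ref{hulls} we prove the result of \cite{KMS} as Theorem~\ref{main}, and we determine, in Corollary~\ref{cor}, exactly when no loss in the norm is needed.

\section{Preliminaries}\label{prelim}

We fix a $\sigma$-finite nonatomic measure space $(R,\mu)$ and write $M=\mu(R)\in(0,\infty]$. All sets and functions are measurable, and $|I|$ is the Lebesgue measure of $I\subset\mathbb R$. We use the conventions $\sup\emptyset=0$, $\inf\emptyset=\infty$ and $0\cdot\infty=0$.

\begin{definition}
For a function $f$ on $R$, a function $u\colon R\to[0,\infty]$, and $\lambda,s,t>0$, put
\begin{align*}
\mu_f(\lambda)&=\mu\{|f|>\lambda\}, & f^*(t)&=\inf\{\lambda>0\colon \mu_f(\lambda)\le t\},\\
\kappa_u(s)&=\mu\{u<s\}, & u_*(t)&=\sup\{s>0\colon \kappa_u(s)<t\}.
\end{align*}
For $0<p<\infty$ and $v\colon R\to[0,\infty)$, the classes $L^p(R,v)$ and $\Lambda^p(R,v_*)$ are defined by the finiteness of
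\[
\|f\|_{L^p(R,v)}^p=\int_R|f|^pv\dd\mu
\qquad\text{and}\qquad
\|f\|_{\Lambda^p(R,v_*)}^p=\int_0^\infty f^*(t)^pv_*(t)\dd t,
\]
respectively.
\end{definition}

Since $\mu_f$ is nonincreasing and right-continuous, and $\kappa_u$ is nondecreasing, we have
\begin{equation}\label{basic}
f^*(t)>\lambda\iff t<\mu_f(\lambda),
\qquad\text{and}\qquad
u_*(t)=|\{s>0\colon\kappa_u(s)<t\}|.
\end{equation}

By Sierpi\'nski's theorem \cite{Sier}, a finite nonatomic measure takes every value between zero and its total mass. We use it in the following form.
\begin{itemize}
\item[(S)] If $A\subset B\subset R$, $t<\infty$ and $\mu(A)\le t\le\mu(B)$, then $\mu(E)=t$ for some $E$ with $A\subset E\subset B$.
\end{itemize}
To get (S), apply the theorem on a subset of $B\setminus A$ whose measure is finite and at least $t-\mu(A)$. Such a subset exists by $\sigma$-finiteness.

For $D\subset R$, we call $\sigma\colon D\to(0,M)$ \emph{measure-preserving} if $\mu(\sigma^{-1}I)=|I|$ for all Borel sets $I\subset(0,M)$.

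\begin{lemma}\label{lem}
Let $u\colon R\to[0,\infty]$ satisfy the following condition:
\begin{equation}\label{H}\tag{H}
\text{for every $s\in[0,\infty)$ there is $r>s$ such that $\mu\{s<u<r\}<\infty$.}
\end{equation}
Then there are a set $D\subset R$ and a measure-preserving $\sigma\colon D\to(0,M)$ such that $u=u_*\circ\sigma$ a.e.\ on $D$. Moreover, for any $g$ and any $p\in(0,\infty)$, the function $f$ equal to $g^*\circ\sigma$ on $D$ and to $0$ elsewhere satisfies
\begin{equation}\label{exact}
f^*=g^*\qquad\text{and}\qquad\int_Rf^pu\dd\mu=\int_0^M g^*(t)^pu_*(t)\dd t.
\end{equation}
\end{lemma}

\begin{proof}
For $0<t<M$, let $L_t=\{u<u_*(t)\}$ and $U_t=\{u\le u_*(t)\}$. Then
\begin{equation}\label{sandwich}
\mu(L_t)\le t\le\mu(U_t).
\end{equation}
Indeed, write $s=u_*(t)$. The first inequality holds because $\kappa_u(r)<t$ whenever $0<r<s$. The second is trivial if $s=\infty$. Otherwise $t\le\kappa_u(r)=\mu(U_t)+\mu\{s<u<r\}$ for all $r>s$, and the last term tends to $0$ as $r\downarrow s$, by \eqref{H}.

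Enumerate the rationals $q\in(0,M)$. We choose, one at a time, sets $E_q$ that form a chain under inclusion and satisfy
\[
\mu(E_q)=q,\qquad L_q\subset E_q\subset U_q.
\]
Let $t$ be the next rational. A set $E_q$ already chosen is contained in $L_t$, lies between $L_t$ and $U_t$, or contains $U_t$, according as $u_*(q)$ is less than, equal to, or greater than $u_*(t)$. List $L_t$, the finitely many sets of the middle kind, and $U_t$ in increasing order. By \eqref{sandwich}, some consecutive terms $A\subset B$ of this list satisfy $\mu(A)\le t\le\mu(B)$. Insert $E_t$ between them by (S). It is comparable with every earlier set, which completes the induction. Since $\mu(E_q)=q$, the sets $E_q$ increase with $q$.

Define
\[
\sigma(x)=\inf\{q\colon x\in E_q\},\qquad D=\{0<\sigma<M\}.
\]
For $0<t\le M$, the set $\{\sigma<t\}=\bigcup_{q<t}E_q$ has measure $t$. Hence $\{\sigma=0\}$ is null and $\sigma\colon D\to(0,M)$ is measure-preserving. If $x\in D$ and $q<\sigma(x)<q'$ with $q,q'\in(0,M)$ rational, then $x\in E_{q'}\setminus E_q$, and so
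\[
u_*(q)\le u(x)\le u_*(q').
\]
Thus $u(x)=u_*(\sigma(x))$ unless $\sigma(x)$ is one of the countably many jumps of the monotone function $u_*$, which happens only on a null set.

Finally, $\mu_f(\lambda)=|\{t\in(0,M)\colon g^*(t)>\lambda\}|=\mu_g(\lambda)$ by \eqref{basic}, so that $f^*=g^*$. The integral identity in \eqref{exact} is the change of variables $t=\sigma(x)$.
\end{proof}

The second tool is the reverse Hardy--Littlewood inequality \cite[Proposition~2.6]{KMS}. It can be proved without any approximation.

\begin{proposition}\label{prop}
For all nonnegative functions $f$ and $v$ on $R$,
\[
\int_Rfv\dd\mu\ge\int_0^\infty f^*(t)v_*(t)\dd t.
\]
\end{proposition}

\begin{proof}
For all $\lambda,s>0$,
\begin{equation}\label{layers}
\mu\bigl(\{f>\lambda\}\setminus\{v<s\}\bigr)\ge|\{t>0\colon\kappa_v(s)<t<\mu_f(\lambda)\}|,
\end{equation}
since the right-hand side is $\mu_f(\lambda)-\kappa_v(s)$ if $\kappa_v(s)<\mu_f(\lambda)$, and $0$ otherwise. Integrate over $(\lambda,s)\in(0,\infty)^2$. By Tonelli's theorem and \eqref{basic}, the two sides become $\int_Rfv\dd\mu$ and $\int_0^\infty f^*v_*\dd t$.
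\end{proof}

\section{Rearrangement-invariant hulls}\label{hulls}

We use the notion of hull from \cite{KMS}.

\begin{definition}
The \emph{r.i.\ hull} of a set $Y$ of functions on $R$ consists of all functions $g$ on $R$ such that $g^*=f^*$ for some $f\in Y$.
\end{definition}

\begin{theorem}[K\v repela, Mihula and Soria]\label{main}
Let $0<p<\infty$ and $v\colon R\to[0,\infty)$, and put $T=\esup_Rv$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=25pt]
\item Every $f\in L^p(R,v)$ satisfies $\|f\|_{\Lambda^p(R,v_*)}\le\|f\|_{L^p(R,v)}$.

\item Suppose that $v_*\not\equiv0$. Given $g\in\Lambda^p(R,v_*)$ and $\varepsilon>0$, one can find $f\in L^p(R,v)$ with $f^*=g^*$ and
\begin{equation}\label{almost}
\|g\|_{\Lambda^p(R,v_*)}\le\|f\|_{L^p(R,v)}\le(1+\varepsilon)\|g\|_{\Lambda^p(R,v_*)}.
\end{equation}
Thus the r.i.\ hull of $L^p(R,v)$ is $\Lambda^p(R,v_*)$. The value $\varepsilon=0$ is admissible under either of the conditions
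\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\kappa_v(T)<\infty$, which always holds if $\mu(R)<\infty$;
\item $\kappa_v(s)<\infty$ for all $s\in(0,T)$, and $\mu\{v=T\}=0$.
\end{enumerate}

\item Suppose that $v_*\equiv0$. Given $g$ with $g^*$ finite on $(0,\infty)$, and $\varepsilon>0$, one can find $f$ with $f^*=g^*$ and $\|f\|_{L^p(R,v)}\le\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $(|f|^p)^*=(f^*)^p$, part (i) is Proposition~\ref{prop} applied to $|f|^p$. It also gives the first inequality in \eqref{almost} whenever $f^*=g^*$. In the rest of the proof, $f$ is the function that Lemma~\ref{lem} associates with $g$ and a weight $u$. We only have to choose $u$.

\medskip
\noindent\emph{Part \textnormal{(ii)} with $\varepsilon=0$.} Under (a) or (b), take $u=v$. The set $\{s<v<r\}$ has finite measure if $s<r<T$, and is null if $s\ge T$. So \eqref{H} holds, and \eqref{exact} gives the claim.

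\medskip
\noindent\emph{Part \textnormal{(ii)} with $\varepsilon>0$.} Put $c=(1+\varepsilon)^p$ and round $v$ up to an integer power of $c$:
\[
u(x)=\inf\{c^k\colon k\in\mathbb Z,\ v(x)\le c^k\}.
\]
Then $v\le u\le cv$, and hence $u_*\le cv_*$. Condition \eqref{H} holds at each $s>0$, because $\{s<u<r\}$ is empty for $r$ close to $s$. It holds at $s=0$, because $v_*\not\equiv0$ gives an $r>0$ with $\kappa_v(r)<\infty$, and $\kappa_u\le\kappa_v$. By \eqref{exact},
\[
\int_Rf^pv\dd\mu\le\int_Rf^pu\dd\mu=\int_0^M(g^*)^pu_*\dd t\le c\int_0^\infty(g^*)^pv_*\dd t.
\]
This proves \eqref{almost} and, together with (i), identifies the hull.

\medskip
\noindent\emph{Part \textnormal{(iii)}.} Since $g^*$ is finite, there are numbers $\delta_k>0$ such that
\[
\sum_{k\in\mathbb Z}g^*(2^{k-1})^p\,2^k\delta_k\le\varepsilon^p.
\]
As $v_*\equiv0$ means $\kappa_v\equiv\infty$, property (S) provides sets $B_k\subset\{v<\delta_k\}$ with $\mu(B_k)=2^k$. They are allowed to overlap. Take
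\[
u(x)=\inf\{2^k\colon k\in\mathbb Z,\ x\in B_k\}.
\]
From $\{u<s\}=\bigcup_{2^k<s}B_k$ we get $s/2\le\kappa_u(s)\le2s$ for all $s>0$. Therefore \eqref{H} holds, $u>0$ a.e., and $u_*(t)\le2t$. With $D$ and $\sigma$ from Lemma~\ref{lem}, almost every $x\in D$ thus satisfies $0<u(x)\le2\sigma(x)<\infty$. For such an $x$ we have $u(x)=2^k$ for some $k$ with $x\in B_k$, and $f(x)=g^*(\sigma(x))\le g^*(2^{k-1})$. Since $f$ vanishes off $D$,
\[
\int_Rf^pv\dd\mu\le\sum_{k\in\mathbb Z}g^*(2^{k-1})^p\int_{B_k}v\dd\mu\le\varepsilon^p.\qedhere
\]
\end{proof}

\begin{remark}
If $g$ is finite a.e., then so is $f$. Indeed, the hypotheses of (ii) and of (iii) each force $g^*(t)<\infty$ for some $t$. Hence $\mu_g(\lambda)$ is finite for large $\lambda$, and $\mu_f(\lambda)=\mu_g(\lambda)\to0$ as $\lambda\to\infty$. It is therefore immaterial whether infinite values are allowed in the function spaces.
\end{remark}

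The same two tools yield a necessary and sufficient condition in place of (a) and (b).

\begin{corollary}\label{cor}
In Theorem~\ref{main}\,\textnormal{(ii)}, the value $\varepsilon=0$ is admissible for every $g\in\Lambda^p(R,v_*)$ if and only if
\begin{equation}\label{criterion}
\mu\{v\le v_*(t)\}\ge t\quad\text{for all }t\in(0,M).
\end{equation}
\end{corollary}

\begin{proof}
In Lemma~\ref{lem}, condition \eqref{H} served only to prove the second inequality in \eqref{sandwich}. For $u=v$ that inequality is \eqref{criterion}, which is therefore sufficient.

Conversely, let $0<t<M$, and let $g$ be the characteristic function of a set of measure $t$. Since $v$ is finite, $v_*(t)<\infty$, and so $g\in\Lambda^p(R,v_*)$. If $\varepsilon=0$ is admissible, there is a set $E$ with $\mu(E)=t$ and $\int_Ev\dd\mu=\int_0^tv_*(\tau)\dd\tau<\infty$. Then \eqref{layers}, with $f=\chi_E$, is an equality for a.e.\ $(\lambda,s)$. Its right-hand side vanishes when $s>v_*(t)$. Hence $v\le v_*(t)$ a.e.\ on $E$, and \eqref{criterion} follows.
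\end{proof}

For instance, on the real line with Lebesgue measure, both $v=1+\chi_{(0,1)}$ and $v(x)=1+e^{-|x|}$ have $v_*\equiv1$, and neither satisfies (a) or (b). The first weight satisfies \eqref{criterion}, while the second does not.

\end{document}
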